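\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bU}{{\bf U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{A short existence proof for traveling waves of\\ two species competitive chemotaxis systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Issa, Salako and Shen showed that a two species chemotaxis system with Lotka--Volterra competition has traveling waves of all speeds above an explicit number $c^*$. We give a short proof of their theorem, with the same hypotheses and the same $c^*$, in which no exponential super- or sub-solutions are constructed. We solve a Dirichlet problem on a long interval, translate the solution so that $\max e^{\kappa x}U_1=1$, and read off the needed estimates at three extremum points. We also correct a constant in the asymptotics of the wave, and we treat by an integral estimate a range of parameters that the original estimates do not cover.
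\end{abstract}

\section{Introduction}

This paper deals with invasion fronts of the system
\begin{equation}\label{sys}
\begin{cases}
u_{1,t}=(u_{1,x}-\chi_1u_1v_x)_x+u_1(1-u_1-au_2),& x\in\R,\\
u_{2,t}=(du_{2,x}-\chi_2u_2v_x)_x+ru_2(1-bu_1-u_2),& x\in\R,\\
0=v_{xx}-\lambda v+\mu_1u_1+\mu_2u_2,& x\in\R.
\end{cases}
\end{equation}
Here $u_1,u_2$ are the densities of two competitors, and $v$ is the concentration of an attractant that both secrete. All parameters are positive, and we assume $a<1$, so that the first species can invade the state ${\bf e}_2=(0,1)$. Behind the front one expects ${\bf e}_1=(1,0)$ if $b\ge1$, and ${\bf e}_*=(\frac{1-a}{1-ab},\frac{1-b}{1-ab})$ if $b<1$.

Without chemotaxis the system has a comparison principle, and its fronts are well understood; see \cite{LLW} and its references. Chemotaxis destroys this principle. For one species, fronts have been built from explicit super- and sub-solutions and a fixed point theorem; see \cite{SSX} and, recently, \cite{Shen}. Issa, Salako and Shen \cite{ISS} carried this method over to \eqref{sys}. Our aim is to give a simpler proof of their existence theorem \cite[Theorem 1.2]{ISS}, of which we know no other proof. The other results of \cite{ISS} are neither used nor reproved here. Numbered references to \cite{ISS} are to the arXiv version.

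\subsection{Definition of traveling wave solutions of \eqref{sys}}

Throughout, $i\in\{1,2\}$ and $j=3-i$. Put $(d_1,r_1,a_1)=(1,1,a)$, $(d_2,r_2,a_2)=(d,r,b)$, and
\[
\alpha_i=r_i-\chi_i\mu_i,\qquad \beta_i=r_ia_i-\chi_i\mu_j,\qquad
(\cG h)(x)=\frac1{2\sqrt\lambda}\int_\R e^{-\sqrt\lambda|y|}h(x+y)\,dy .
\]
For bounded $h$, the function $\cG h$ is the bounded solution of $-v''+\lambda v=h$. A \emph{traveling wave with speed $c$} is a bounded classical solution of \eqref{sys} of the form $(U_1,U_2,V)(x-ct)$. Equivalently, the profile $\bU=(U_1,U_2)$ is bounded, $V=\cG(\mu_1U_1+\mu_2U_2)$, and
\begin{equation}\label{wave}
\cL_iU_i+g_iU_i=0,\qquad i=1,2,
\end{equation}
where
\[
\cL_iU=d_iU''+(c-\chi_iV')U',\qquad g_i=r_i-\alpha_iU_i-\beta_iU_j-\chi_i\lambda V .
\]
The wave is \emph{nontrivial} if $U_1>0$. It \emph{connects ${\bf e}$ at the right (left) end} if $\bU(x)\to{\bf e}$ as $x\to\infty$ (as $x\to-\infty$).

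\subsection{Standing assumptions and notations}

The assumptions are those of \cite{ISS}. The first is always in force.

\medskip
\noindent{\bf (H1)} $\alpha_1,\alpha_2>0$ and $\beta_1,\beta_2\ge0$.
\medskip

\noindent Let $M_i=r_i/\alpha_i>1$, $m_i=\chi_2\mu_iM_i$ and $m=m_1+m_2$.

\medskip
\noindent{\bf (H2)} $1>\chi_1\mu_1M_1+aM_2$ and $b\ge1$.

\smallskip
\noindent{\bf (H3)} $1>\chi_1\mu_1M_1+aM_2$ and $r>\chi_2\mu_2M_2+brM_1$.

\smallskip
\noindent{\bf (H4)} $1-a>(a\beta_2M_1-\alpha_2)_++m$.
\medskip

For $0<\kappa<\min\{\sqrt{1-a},\sqrt\lambda\}$ define
\begin{gather*}
c_\kappa=\kappa+\frac{1-a}{\kappa},\qquad \gamma=\kappa c_\kappa-d\kappa^2,\qquad s=\frac{\kappa}{\sqrt\lambda},\qquad \rho=\frac1{1-s^2},\\
p=\chi_1\mu_1M_1s\rho,\qquad A_0=a+\chi_1\mu_2s\rho(M_2+s).
\end{gather*}
We call such a $\kappa$ \emph{admissible} if
\begin{equation}\label{adm}
p<1\qquad\text{and}\qquad \gamma\ge\Big(\frac{\beta_2M_1A_0}{1-p}-\alpha_2\Big)_++(\rho+s)m .
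\end{equation}
Under {\bf (H4)} all small $\kappa$ are admissible. Let $(0,\kappa^*)$ be the largest interval of this form that consists of admissible numbers, and let $c^*=\kappa^*+(1-a)/\kappa^*$. Every $c>c^*$ equals $c_\kappa$ for exactly one $\kappa\in(0,\kappa^*)$.

These are the numbers $\kappa^*$ and $c^*$ of \cite{ISS}. Indeed, the quantities $B_{\lambda,\kappa}$ and $f$ defined there satisfy $B_{\lambda,\kappa}=2\rho/\sqrt\lambda$ and $a+\chi_1f=A_0/(1-p)$. In that notation, \eqref{adm} reads $\kappa<\kappa_1^*$ and $F(\kappa,\chi_1,\chi_2)\le1-a$.

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Assume {\bf (H1)}, and let $c=c_\kappa$ with $\kappa$ admissible. (If {\bf (H4)} holds, this includes every $c>c^*$.) Then \eqref{sys} has a nontrivial traveling wave with speed $c$ which connects ${\bf e}_2$ at the right end and satisfies $0<U_i\le M_i$ and
\begin{equation}\label{asym}
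\lim_{x\to\infty}\frac{U_1(x)}{e^{-\kappa x}}=1,\qquad
\lim_{x\to\infty}\frac{U_2(x)-1}{e^{-\kappa x}}=-\frac{\beta_2+\rho\chi_2\mu_1}{\gamma+\alpha_2+\rho\chi_2\mu_2}.
\end{equation}
At the left end this wave connects
\begin{itemize}
\item[(i)] ${\bf e}_1$, if {\bf (H2)} holds;
\item[(ii)] ${\bf e}_*$, if {\bf (H3)} holds.
\end{itemize}
\end{theorem}

In \cite{ISS} the second limit is printed as $(\chi_2\mu_2-rb)/(\gamma+\alpha_2-\rho\chi_2\mu_2)$. The two expressions agree when $\chi_2=0$, but not in general. The correction is forced: by Lemma \ref{right}, a wave satisfying the first limit in \eqref{asym} cannot have any other finite value for the second.

The proof in \cite{ISS} builds four barriers with tuned constants and solves nonlinear boundary value problems between them. It then identifies the limits of the wave through two parabolic Liouville theorems, limits of translates, and a resolvent argument. Here the fixed point is taken for a linear problem in the box $0\le U_i\le M_i$, and all estimates are made afterwards, on actual solutions. The bound $U_1\le e^{-\kappa x}$ is obtained by a translation. No lower barrier is needed, because the maximum principle forces equality in this bound at the right endpoint. All limits at $\pm\infty$ except the first one in \eqref{asym} then follow from one calculus lemma.

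The endpoint argument works whenever $a+\chi_1f\le1$, and also whenever $2\kappa^2\le\lambda$. The first of these conditions is used tacitly in \cite{ISS}: in the proof of Lemma 3.3(iii) there, the bound for $\chi_2\lambda v$ contains $\mu_1M_1$ where Lemma 3.1 there gives $\mu_1M_1(a+\chi_1f)$. This condition does not follow from $c>c^*$. For example, if $d=r=\lambda=\mu_1=\mu_2=1$, $a=\chi_1=\kappa=\frac12$ and $b=\chi_2=\frac1{100}$, then $\kappa<\kappa^*$ and $a+\chi_1f>\frac32$. Thus Sections \ref{s-ends}--\ref{s-proof} alone cover the range in which that step of \cite{ISS} is justified. Section \ref{s-rest} and the Appendix serve only to reach the rest of the stated range.

Several ingredients are borrowed. The form \eqref{wave} of the equations and the bounds $M_i$ come from \cite{ISS}. So do the inequalities \eqref{upper}--\eqref{lower} and the algebra applied to them, although we derive the inequalities differently. The positivity of the kernels in \eqref{kernel} is the estimate $|v_x|\le\sqrt\lambda v$ of \cite[Lemma 2.2]{SSX}. Approximation on bounded intervals is standard for nonlocal fronts \cite{BNPR,ISS}. Without chemotaxis, the condition in Lemma \ref{max} becomes $r(ab-1)<\gamma$, a strict form of the linear determinacy condition of \cite{LLW}. Lemma \ref{fluct} is a variant of the fluctuation lemma \cite{HHG}. Section \ref{s-rest} uses Volterra's function $U-1-\log U$, which was applied to competition with chemotaxis in \cite{BW}.

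Section \ref{s-ends} determines the limits of a profile at both ends. Section \ref{s-box} constructs and estimates solutions on bounded intervals, and Section \ref{s-proof} proves Theorem \ref{main}. Section \ref{s-rest} treats the remaining parameters, using an inequality checked in the Appendix.

\section{Limits of a profile at the two ends}\label{s-ends}

From now on $\kappa$ is admissible, $c=c_\kappa$, $\omega=c-2\kappa>0$ and $\nu=\chi_2\mu_2$. We begin with some identities. For bounded $h$ and $|\tau|\le\sqrt\lambda$,
\begin{equation}\label{kernel}
\lambda\,\cG h(x)+\tau(\cG h)'(x)=\int_\R K_\tau(y)h(x+y)\,dy,\qquad
K_\tau(y)=\tfrac12\big(\sqrt\lambda+\tau\operatorname{sgn}y\big)e^{-\sqrt\lambda|y|}\ge0,
\end{equation}
and $\int_\R K_\tau(y)e^{-ky}dy=(\lambda-\tau k)/(\lambda-k^2)$ for $|k|<\sqrt\lambda$. In particular $K_\tau$ has mass one. So if $0\le U_i\le M_i$ on $\R$, then
\begin{equation}\label{Vbound}
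0\le\lambda V+\tau V'\le\mu_1M_1+\mu_2M_2\quad\text{for }|\tau|\le\sqrt\lambda,\qquad\text{and hence}\qquad \kappa\chi_2|V'|\le sm .
\end{equation}
Put
\[
\phi=e^{\kappa x}U_1,\qquad \psi=e^{\kappa x}(U_2-1),\qquad w=e^{\kappa x}(\lambda V-\mu_2),\qquad \tilde w=w-\kappa e^{\kappa x}V' .
\]
Taking $h=\mu_1U_1+\mu_2(U_2-1)$ and $\tau=0,-\kappa$ in \eqref{kernel}, we find
\begin{equation}\label{avg}
w=\rho\,P*(\mu_1\phi+\mu_2\psi),\qquad \tilde w=(1+2s^2\rho)\,\tilde P*(\mu_1\phi+\mu_2\psi),
\end{equation}
where $P$ and $\tilde P$ are probability densities. Since $\kappa^2-c\kappa+1-a=0$, the equations \eqref{wave} become
\begin{align}
\phi''+(\omega-\chi_1V')\phi'&=U_1(\alpha_1\phi+\beta_1\psi+\chi_1\tilde w),\label{phi}\\
d\psi''+(c-2d\kappa-\chi_2V')\psi'&=(\gamma-\kappa\chi_2V')\psi+U_2(\alpha_2\psi+\beta_2\phi+\chi_2w).\label{psi}
\end{align}

\begin{lemma}\label{fluct}
Let $y\in C^2(\R)$ be bounded, and let $L$ be its upper limit at one end of $\R$. There are points $x_k$ tending to that end with $y(x_k)\to L$, $y'(x_k)\to0$ and $\limsup y''(x_k)\le0$.
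\end{lemma}

\begin{proof}
Choose $\xi_k$ tending to that end with $y(\xi_k)\to L$. Then $\varepsilon_k=\frac1k+\max_{|x-\xi_k|\le1}y(x)-y(\xi_k)$ tends to $0$. The maximum of $y(x)-\varepsilon_k(x-\xi_k)^2$ over $|x-\xi_k|\le1$ is attained at an interior point $x_k$. There $y\ge y(\xi_k)$, $|y'|\le2\varepsilon_k$ and $y''\le2\varepsilon_k$.
\end{proof}

\begin{lemma}\label{right}
Let $\bU$ be a bounded solution of \eqref{wave} on $\R$ such that $\phi(\infty)=1$ and $\psi$ is bounded. Then \eqref{asym} holds.
\end{lemma}

\begin{proof}
Let $l\le L$ be the lower and upper limits of $\psi$ at $\infty$. As $x\to\infty$ we have $U_2\to1$. By \eqref{avg}, also $V'\to0$, and the limit points of $w$ lie in $[\rho(\mu_1+\mu_2l),\rho(\mu_1+\mu_2L)]$. Evaluate \eqref{psi} at the points given by Lemma \ref{fluct} for $\psi$ and for $-\psi$. This yields
\[
(\gamma+\alpha_2)L+\beta_2+\rho\chi_2\mu_1+\rho\nu l\ \le\ 0\ \le\ (\gamma+\alpha_2)l+\beta_2+\rho\chi_2\mu_1+\rho\nu L .
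\]
By \eqref{adm}, $\gamma>\rho m>\rho\nu$. Hence $l=L$, and both inequalities are equalities.
\end{proof}

\begin{lemma}\label{left}
Let $\bU$ solve \eqref{wave} on $\R$ with $0<U_i\le M_i$. Then $\bU(-\infty)={\bf e}_1$ under {\bf (H2)}, and $\bU(-\infty)={\bf e}_*$ under {\bf (H3)}.
\end{lemma}

\begin{proof}
Let $l_i\le L_i$ be the lower and upper limits of $U_i$ at $-\infty$. Put $\theta_i=\chi_i\mu_i/r_i=1-1/M_i$ and $\eta_i=1-\theta_iM_i-a_iM_j$. Both hypotheses contain $\eta_1>0$, and {\bf (H3)} also contains $\eta_2>0$.

We first show that $\eta_i>0$ implies $l_i>0$. By \eqref{Vbound}, $g_i\ge\alpha_i(\eta_iM_i-U_i)$. With $Q=e^{(cx-\chi_iV)/d_i}$ we therefore have
\[
d_i(QU_i')'=-Qg_iU_i<0\qquad\text{wherever }U_i<\eta_iM_i .
\]
If $U_i<\eta_iM_i$ and $U_i'>0$ at a point $x_0$, then both inequalities persist on $(-\infty,x_0]$, and $QU_i'\ge (QU_i')(x_0)>0$ there. As $Q(-\infty)=0$, this contradicts the boundedness of $U_i$. So $U_i'\le0$ wherever $U_i<\eta_iM_i$, and $l_i\ge\min\{\eta_iM_i,U_i(0)\}>0$.

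By \eqref{kernel}, the limit points of $\lambda V$ at $-\infty$ lie in $[\mu_1l_1+\mu_2l_2,\mu_1L_1+\mu_2L_2]$. Evaluating \eqref{wave} at the points given by Lemma \ref{fluct} for $\pm U_i$, we get
\begin{align}
(1-\theta_i)L_i+\theta_il_i+a_il_j&\le1\qquad\text{if }L_i>0,\label{upper}\\
(1-\theta_i)l_i+\theta_iL_i+a_iL_j&\ge1\qquad\text{if }l_i>0.\label{lower}
\end{align}

Assume {\bf (H2)} and let $\varepsilon=1-l_1$. From \eqref{upper} and $b\ge1$ we obtain $\varepsilon\ge0$, $L_1-1\le\theta_1M_1\varepsilon$ and $L_2\le M_2\varepsilon$. Then \eqref{lower} gives $(1-\theta_1)\varepsilon\le(\theta_1^2M_1+aM_2)\varepsilon$, which is $\eta_1\varepsilon\le0$. Hence $\varepsilon=0$, $l_1=L_1=1$ and $L_2=0$.

Assume {\bf (H3)}. Subtracting \eqref{lower} from \eqref{upper} gives $(1-2\theta_i)(L_i-l_i)\le a_i(L_j-l_j)$. The inequality $\eta_i>0$ says that $1-2\theta_i>a_iM_j/M_i$, so $(1-2\theta_1)(1-2\theta_2)>ab$. Hence $l_i=L_i$ and $l_i+a_il_j=1$ for $i=1,2$. As $ab<1$, the limit is ${\bf e}_*$.
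\end{proof}

\section{Solutions on bounded intervals}\label{s-box}

A pair defined on a compact interval is always extended by ${\bf e}_2$ to the rest of $\R$, and $V$ is computed from this extension. Then \eqref{avg} remains valid, and \eqref{phi}--\eqref{psi} hold wherever \eqref{wave} does.

We bound derivatives by the following remark. If $|y|\le C$ and $|y''|\le C(1+|y'|)$ on a compact interval of length at least one, then $y'$ and $y''$ are bounded in terms of $C$ alone. This follows from $\max|y'|\le2h^{-1}\max|y|+h\max|y''|$ with $h>0$ small.

\begin{lemma}\label{box}
For each integer $n\ge1$, \eqref{wave} has a solution on $[-n,0]$ with
\[
\bU(-n)=(0,1),\qquad \bU(0)=(1/n,1),\qquad 0\le U_1\le M_1,\qquad 0<U_2\le M_2 .
\]
\end{lemma}

\begin{proof}
Let $X$ be the closed convex set of ${\bf u}\in C([-n,0])^2$ with $0\le u_i\le M_i$. Given ${\bf u}\in X$, put $V=\cG(\mu_1u_1+\mu_2u_2)$ and solve the linear equations
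\[
-\cL_iU_i+(\alpha_iu_i+\beta_iu_j+\chi_i\lambda V)U_i=r_iu_i
\]
with the stated boundary values. The zeroth order coefficient is at least $\alpha_iu_i\ge0$, so there is a unique solution. Since $\alpha_iM_i=r_i$, the maximum principle gives $0\le U_i\le M_i$. By \eqref{Vbound} and the remark above, these solutions are bounded in $C^2$. Thus ${\bf u}\mapsto\bU$ maps $X$ into a compact subset of $X$, and by uniqueness it is continuous. Schauder's theorem gives a fixed point, which solves \eqref{wave}. A zero of $U_2$ would be a double zero of a solution of a linear homogeneous equation, so $U_2>0$.
\end{proof}

Translate this solution to the interval $I=[\ell-n,\ell]$, where $\ell=\ell_n$ is chosen so that
\begin{equation}\label{norm}
\max_I\phi=1 .
\end{equation}
Then $\phi(\ell)=e^{\kappa\ell}/n\le1$, so $\ell_n-n\to-\infty$. We consider only $n$ so large that $\ell_n-n<0$, and $C$ denotes positive constants independent of $n$.

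Let $S=\gamma+\alpha_2-(\rho+s)m$. The second inequality in \eqref{adm} says that
\begin{equation}\label{S}
S\ge\alpha_2\qquad\text{and}\qquad \beta_2M_1A_0\le(1-p)S .
\end{equation}
Define
\[
\Gamma=\gamma+\alpha_2-sm=S+\rho m,\qquad q=\frac{\rho m_2}{\Gamma}<1,\qquad
D=\frac{\beta_2+\rho\chi_2\mu_1}{\Gamma-q\rho\nu},\qquad A=a+2\chi_1\mu_2s^2\rho\le A_0 .
\]

\begin{lemma}\label{max}
We have $|\psi|\le D$. If $M_1AD<1$, then $\phi(\ell)=1$.
\end{lemma}

\begin{proof}
Let $Z_\pm=\max_I(\pm\psi)$. Both are nonnegative, since $\psi$ vanishes at the endpoints. By \eqref{avg} and \eqref{norm},
\[
-\rho\mu_2Z_-\le w\le\rho(\mu_1+\mu_2Z_+),\qquad \tilde w\ge-(1+2s^2\rho)\mu_2Z_- .
\]
By \eqref{Vbound} and \eqref{adm}, $\gamma-\kappa\chi_2V'\ge\gamma-sm>0$.

If $Z_+>0$, evaluate \eqref{psi} at a maximum point of $\psi$. There $1<U_2\le M_2$, so $0\ge\Gamma Z_+-\rho m_2Z_-$. Thus in all cases $Z_+\le qZ_-$.

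If $Z_->0$, evaluate \eqref{psi} at a minimum point of $\psi$. There $0<U_2<1$ and
\[
0<(\gamma-sm)Z_-\le U_2\big(\beta_2+\rho\chi_2\mu_1+q\rho\nu Z_--\alpha_2Z_-\big).
\]
The bracket is positive, so the factor $U_2$ can be dropped. This gives $Z_-\le D$, and hence $|\psi|\le D$.

If $\phi(\ell)<1$, then $\phi$ attains its maximum at an interior point. There \eqref{phi} gives $0\ge\alpha_1-AZ_-$, so $M_1AD\ge1$.
\end{proof}

\begin{lemma}\label{flat}
Let $\delta=\min\{\kappa,\omega/2\}$. On $I$ we have $|\phi'|+|\phi''|\le C$ and $|\phi(x)-\phi(\ell)|\le Ce^{-\delta x}$.
\end{lemma}

\begin{proof}
By \eqref{norm}, Lemma \ref{max} and \eqref{avg}, the functions $\phi,\psi,w,\tilde w$ are bounded uniformly in $n$. With \eqref{Vbound} this gives $U_1+|V'|\le C\min\{1,e^{-\kappa x}\}$. So \eqref{phi} yields first $|\phi'|+|\phi''|\le C$, and then $|\phi''+\omega\phi'|\le Ce^{-\kappa x}$. For $0\le x\le\ell$ it follows that
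\[
|\phi'(x)|\le Ce^{-\omega x}+C\int_0^xe^{-\omega(x-y)-\kappa y}\,dy\le Ce^{-\delta x}.
\]
For $x\le0$ the bound $|\phi'(x)|\le Ce^{-\delta x}$ is trivial. Now integrate from $x$ to $\ell$.
\end{proof}

\begin{lemma}\label{end}
We have $\phi(\ell)\ge1/C$.
\end{lemma}

If $M_1AD<1$, this is contained in Lemma \ref{max}. That case includes $A\le1$, and in particular $a+\chi_1f\le1$, because then \eqref{S} gives
\[
M_1A(\beta_2+\rho\chi_2\mu_1)\le S+\rho m_1<\Gamma-q\rho\nu .
\]
The case $M_1AD\ge1$ is proved in Section \ref{s-rest}.

\section{Proof of Theorem \ref{main}}\label{s-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bU_n$ be the solutions normalized by \eqref{norm}. By Lemma \ref{end}, along a subsequence $\phi_n(\ell_n)=e^{\kappa\ell_n}/n$ has a limit $\phi_\infty>0$. In particular $\ell_n\to\infty$, so the intervals $[\ell_n-n,\ell_n]$ exhaust $\R$. The $\bU_n$ are uniformly bounded in $C^2$ on these intervals. By the Arzel\`a--Ascoli theorem, a further subsequence converges in $C^1_{\rm loc}(\R)$ to some $\bU$. By \eqref{kernel}, $V_n$ and $V_n'$ converge locally uniformly to $V=\cG(\mu_1U_1+\mu_2U_2)$ and $V'$. Hence $\bU$ solves \eqref{wave} on $\R$, and Lemmas \ref{box}--\ref{flat} give
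\[
0\le U_i\le M_i,\qquad |\psi|\le D,\qquad |\phi(x)-\phi_\infty|\le Ce^{-\delta x}.
\]
Each $U_i$ is nonnegative, is positive for large $x$, and solves a linear homogeneous equation, so $U_i>0$. After one more translation, $\phi(\infty)=1$ and $\psi$ is still bounded. Lemma \ref{right} gives \eqref{asym}, and Lemma \ref{left} gives (i) and (ii).
\end{proof}

\section{Proof of Lemma \ref{end} when $M_1AD\ge1$}\label{s-rest}

Here we compare $U_2-1$ with $U_1$ in a weighted $L^2$ norm instead of the maximum norm. The roles of $A$ and $D$ pass to
\[
A'=a+\tfrac34s\chi_1\mu_2M_2,\qquad D'=\frac{\beta_2+\frac43\chi_2\mu_1}{\frac12(\gamma-m)+\alpha_2}.
\]
Note that $\gamma>m$ by \eqref{adm}. The next lemma concerns only the parameters, and is proved in the Appendix.

\begin{lemma}\label{alg}
If $M_1AD\ge1$, then $2\kappa^2>\lambda$ and $M_1A'D'\le1$.
\end{lemma}

Write $\langle h,k\rangle=\int_\R hk\,e^{\kappa x}dx$ and $\|h\|^2=\langle h,h\rangle$. If $h$ is bounded with compact support and $y=\cG h$, then integration by parts gives
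\[
\langle h,y\rangle=\|y'\|^2+\big(\lambda-\tfrac{\kappa^2}2\big)\|y\|^2=\big\|y'+\tfrac\kappa2y\big\|^2+\big(\lambda-\tfrac{\kappa^2}4\big)\|y\|^2 .
\]
As $\kappa^2<\lambda$, we get $\frac34\lambda\|y\|^2\le\langle h,y\rangle$ and $\|y'\|^2\le\|h\|\|y\|-\frac\lambda2\|y\|^2\le\|h\|^2/(2\lambda)$. Thus
\begin{equation}\label{L2}
\langle h,\cG h\rangle\ge0,\qquad \lambda\|\cG h\|\le\tfrac43\|h\|,\qquad \kappa\|(\cG h)'\|\le\tfrac34s\|h\| .
\end{equation}

\begin{proof}[Proof of Lemma \ref{end} when $M_1AD\ge1$]
Let $z=U_2-1$, $z_-=\max\{-z,0\}$ and $N=\|z/\sqrt{\max\{1,U_2\}}\|$. Then $\|z_-\|\le N\le\|z\|\le M_2N$.

\smallskip
{\bf Step 1.} We show that $N\le D'\|U_1\|$. The function $E=z-\log U_2$ satisfies $E\ge z^2/(2\max\{1,U_2\})$, and $E=E'=0$ at both endpoints of $I$. By \eqref{wave},
\[
\cL_2E\ge\frac z{U_2}\cL_2U_2=z\big(\alpha_2z+\beta_2U_1+\chi_2\mu_1\lambda\cG U_1+\nu\lambda\cG z\big).
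\]
On the other hand, $V''\le\lambda V$, so integration by parts and \eqref{Vbound} give
\[
\int_Ie^{\kappa x}\cL_2E\,dx=\int_I\big(-\gamma+\chi_2(V''+\kappa V')\big)Ee^{\kappa x}dx\le-\tfrac12(\gamma-m)N^2 .
\]
Combining these with $U_1\ge0$, $\cG U_1\ge0$ and \eqref{L2}, we obtain
\[
\tfrac12(\gamma-m)N^2+\alpha_2\|z\|^2\le\big\langle z_-,\beta_2U_1+\chi_2\mu_1\lambda\cG U_1\big\rangle\le\big(\beta_2+\tfrac43\chi_2\mu_1\big)N\|U_1\| ,
\]
which proves the claim.

\smallskip
{\bf Step 2.} We show that $\|U_1\|^2\le C\sqrt{\phi(\ell)}$. In divergence form, \eqref{phi} reads
\[
\big(\phi'+(\omega-\chi_1V')\phi\big)'=e^{\kappa x}U_1(U_1+az-\kappa\chi_1V').
\]
Integrate over $I$, noting that $\phi=0$ and $\phi'\ge0$ at the left endpoint. By \eqref{L2}, Step 1 and the bound $A'D'\le1-\chi_1\mu_1$ of Lemma \ref{alg},
\[
\phi'(\ell)+C\phi(\ell)\ge\big(1-\tfrac34s\chi_1\mu_1-A'D'\big)\|U_1\|^2\ge\tfrac14\chi_1\mu_1\|U_1\|^2 .
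\]
By Lemma \ref{flat}, $0\le\phi(\ell-h)\le\phi(\ell)-h\phi'(\ell)+Ch^2$ for $0<h\le1$. The choice $h=\sqrt{\phi(\ell)}$ gives $\phi'(\ell)\le C\sqrt{\phi(\ell)}$, and the claim follows.

\smallskip
{\bf Step 3.} We may assume $\phi(\ell)\le\frac12$. Let $\phi(x_0)=1$. Lemma \ref{flat} shows that $x_0\le C$, and that $\phi\ge\frac12$ on an interval $[x_0-1/C,x_0]$. Hence $\|U_1\|^2=\int_I\phi^2e^{-\kappa x}dx\ge1/C$, and Step 2 completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{alg}]
By \eqref{S} and $a<1$, for $t>0$ and $0\le\sigma\le s\rho(M_2+s)$ we have
\begin{equation}\label{prod}
M_1(a+\sigma\chi_1\mu_2)(\beta_2+t\chi_2\mu_1)\le(1-p)S+tm_1+\frac{t\sigma p\nu}{s\rho}.
\end{equation}
Take first $(\sigma,t)=(2s^2\rho,\rho)$. Since $M_1AD\ge1$, the left side is at least $\Gamma-q\rho\nu=S+\rho m_1+\rho\nu(M_2-q)$. Therefore
\begin{equation}\label{fail}
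\frac{pS}{\rho\nu}+(M_2-1)+(1-q)\le2ps .
\end{equation}
As $S(M_2-1)\ge\alpha_2(M_2-1)=\nu$, the first two terms add up to at least $2\sqrt{p/\rho}$. Using $s^2\rho=\rho-1$, we get
\[
0<1-q\le2\sqrt{p/\rho}\,\big(\sqrt{p(\rho-1)}-1\big).
\]
Hence $p(\rho-1)>1$. So $\rho>2$, which means $2\kappa^2>\lambda$ and implies $s>\frac23$. The same display gives
\begin{equation}\label{m1}
m_1/m\le1-q\le2\big(\sqrt{\rho-1}-1\big)\le\rho-2 .
\end{equation}

Now take $(\sigma,t)=(\frac34sM_2,\frac43)$ in \eqref{prod}. Since $\gamma-m+2\alpha_2\ge S+(\rho-1+s)m$, the inequality $M_1A'D'\le1$ will follow from
\begin{equation}\label{goal}
(1-2p)S+\tfrac83m_1+\tfrac2\rho m_2\le(\rho-1+s)m .
\end{equation}

\noindent{\bf Case 1.} $\rho\le3$. Then $p>\frac12$, so the left side of \eqref{goal} is at most $m+m_1+\frac23m_1$. By \eqref{m1}, this is at most $m+(\rho-2)m+sm$.

\smallskip
\noindent{\bf Case 2.} $\rho>3$. From \eqref{fail} we have $1-2p\le q$ and $S\le2\rho m$. Hence
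\[
(1-2p)S\le qS=\frac{S}{S+\rho m}\,\rho m_2\le\tfrac23\rho m_2\le(\rho-1)m_2 .
\]
Together with $\frac2\rho<s$ and $\frac83<\rho-1+s$, this gives \eqref{goal}.
\end{proof}

\end{document}
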